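\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\bf An $H^{-1}$ least-squares FEM for convection-dominated and
strongly anisotropic diffusion with closed streamlines}
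\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Standard finite element methods lock for convection--diffusion in a
recirculating flow, and for strongly anisotropic diffusion along closed field
lines, when the mesh is not aligned with the field. We remove this locking by
minimizing a discrete $H^{-1}$ norm in a dual variational principle. The
scheme uses Lagrange elements on arbitrary shape-regular meshes and contains
no tunable parameter. For every bounded divergence-free field, its $H^1$ error
obeys a best-approximation bound with a constant independent of the field and
of the perturbation parameter, and tends to zero uniformly in that parameter.
For smooth periodic data we also prove uniform rates without assumptions on the
solution. The order is optimal for regular families of closed streamlines. For
planar flows with vortices and separatrices, every order below the best
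possible value $1/2$ is reached by raising the degree of an auxiliary unknown.
An algebraic rate holds for three-dimensional fields with sheared invariant
tori.
\end{abstract}

\section{Introduction}

We study the finite element approximation of the convection--diffusion equation
\begin{equation}\label{CD}
-\Delta u+\eps^{-1}\beta\cdot\nabla u=f\qquad\text{in }\Omega,
\end{equation}
and of the anisotropic diffusion equation
\begin{equation}\label{AD}
-\Delta u-\eps^{-1}\dv\big((\beta\cdot\nabla u)\beta\big)=f\qquad\text{in }\Omega,
\end{equation}
with homogeneous Dirichlet or periodic boundary conditions. Here
$\dv\beta=0$ and $0<\eps\le1$. In \eqref{CD}, $1/\eps$ is the P\'eclet number.
In \eqref{AD}, a model for heat conduction in a magnetized plasma, it measures
the ratio of the parallel to the perpendicular conductivity. As $\eps\to0$,
both solutions tend to the solution $u_0$ of the Poisson problem restricted to
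the first integrals of $\beta$, that is, to the functions that are constant
along streamlines; see \cite{BHN,FW} and Lemma~\ref{lem:limit}. Our subject is
the recirculating case $u_0\ne0$. A finite element space on an unaligned mesh
typically contains no nonzero first integral, and standard methods then lock
\cite{BS}. On a fixed mesh their solutions can tend to zero with $\eps$ even
though $u$ is analytic and independent of $\eps$ (Section~\ref{sec:lock}).

Many stabilized methods are available for \eqref{CD}, beginning with the SUPG
method \cite{BH}; see \cite{RST}. Their $\eps$-robust analysis assumes either a
reaction term comparable to the convection, or the absence of closed
streamlines and stagnation points \cite{AM}. Both assumptions exclude the
present situation. Minimizing the residual of \eqref{CD} in $H^{-1}$, as in
\cite{CDW}, needs neither assumption. However, it yields the best approximation
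in a norm containing $\eps^{-1}\|\beta\cdot\nabla v\|_{H^{-1}}$, and this best
approximation itself locks.

For \eqref{AD}, asymptotic-preserving schemes introduce an auxiliary unknown.
The micro--macro scheme \cite{DLNN} requires open field lines. Closed lines have
been treated by a small regularization \cite{NO}, by an iteration with an
artificial anisotropy ratio \cite{DN}, and by integration along field lines
\cite{WYT}. The regularization was extended to stiff transport in \cite{FNP}.
The closest error analysis known to us is \cite{LNN}, whose bounds involve the
regularization parameter and higher Sobolev norms of the unknowns. Formulations
with a separate heat flux are also in use \cite{GLT}. In particular, the
classical dual mixed method \cite{BBF} has an $\eps$-independent error bound for
\eqref{AD} as long as the flux stays smooth. That argument does not apply to
\eqref{CD}, and the smoothness generally fails at separatrices.

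One can also force uniform convergence by replacing $\eps$ with
$\max\{\eps,\delta\}$ for a mesh-dependent threshold $\delta$. For smooth
solutions, the energy estimates for the Galerkin method of degree $k$ then give
$O(\delta+h^k+h^{k+1}/\delta)$ for \eqref{CD} and $O(\delta+h^k\delta^{-1/2})$
for \eqref{AD}. Even after tuning $\delta$, these bounds have only the orders
$(k+1)/2$ and $2k/3$. To our knowledge, it has remained open whether \eqref{CD}
with closed streamlines can be approximated on unaligned meshes to the full
order $k$, uniformly in $\eps$. We also know of no proven uniform rate, for
either equation, in the presence of separatrices.

We answer both questions with an idea of Hu, Li and Yang \cite{HLY}. In their
unfitted method for the Poisson and Stokes equations, they minimize a discrete
$H^{-1}$ norm of the residual together with element residuals and jumps of
normal derivatives. Stability then follows from a comparison of norms, and all
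penalty weights may be set to one. We apply this construction to the dual
principle
\begin{equation}\label{dual}
q=\arg\min_{r}J(r),\qquad
J(r)=\|f+\beta\cdot\nabla r\|_{H^{-1}}^2+|r|_\eps^2,
\end{equation}
where $|r|_\eps=\eps\|\nabla r\|_{L^2}$ for \eqref{CD} and
$|r|_\eps=\eps^{1/2}\|r\|_{L^2}$ for \eqref{AD}. The scheme minimizes
\begin{equation}\label{Jh}
J_h(r_h)=\|\nabla Z_hr_h\|_{L^2}^2+|r_h|_\eps^2
+\sum_{T}h_T^2\|f+\Delta Z_hr_h+\beta\cdot\nabla r_h\|_{L^2(T)}^2
+j_h(Z_hr_h,Z_hr_h)
\end{equation}
over a Lagrange space. Here $Z_hr_h$ is the discrete Riesz representative of
$f+\beta\cdot\nabla r_h$, and $j_h$ is the jump penalty \eqref{jump}. In
\cite{HLY} the Riesz representative is an auxiliary quantity that tends to
zero. Here it carries the solution.

The reason for the absence of locking is that \eqref{dual} contains no negative
power of $\eps$, so no discrete function is required to be nearly constant
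along streamlines. The constraint is instead tested against
$\beta\cdot\nabla r_h$, and the resulting consistency error is harmless provided
that $\beta\cdot\nabla r_h$ is controlled in the true $H^{-1}$ norm. The discrete
dual norm alone does not give this control. The last two terms of \eqref{Jh}
supply it, with a constant that does not depend on $\beta$.

Several ingredients are older. The principle \eqref{dual} for \eqref{CD} is a
form of the symmetrization of Cherkaev and Gibiansky \cite{CG} and of Fannjiang
and Papanicolaou \cite{FP}. For \eqref{AD} it is the complementary energy
principle; see \cite{HHP}. Discrete $H^{-1}$ least squares goes back to Bramble,
Lazarov and Pasciak \cite{BLP}. Chapelle and Stenberg \cite{CS} used residual
terms in a similar way to control the multiplier in bending-dominated shells.

Section~\ref{sec:main} defines the scheme and states the theorems, which are
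proved in Section~\ref{sec:proof}. Section~\ref{sec:ex} contains an example of
locking and a lower bound, and Section~\ref{sec:end} lists what remains open.

\section{Formulation of the Method and Main Results}\label{sec:main}

\subsection{Notation and Assumptions}

Let $d\in\{2,3\}$. In the \emph{Dirichlet case}, $\Omega\subset\R^d$ is a
bounded Lipschitz polyhedron and $V=H_0^1(\Omega)$. In the \emph{periodic case},
$\Omega=\T^d=\R^d/\Z^d$ and $V$ consists of the functions in $H^1(\T^d)$ with
zero mean. We denote the inner product and norm of $L^2(\Omega)$ by
$(\cdot,\cdot)$ and $\|\cdot\|$. For $g\in V'$ we set
$\|g\|_{-1}=\sup_{0\neq v\in V}\langle g,v\rangle/\|\nabla v\|$.

\begin{assumption}\label{a1}
The field $\beta\in L^\infty(\Omega)^d$ satisfies $\dv\beta=0$ in the sense of
distributions. The source $f$ belongs to $L^2(\Omega)$, and it has zero mean in
the periodic case.
\end{assumption}

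\begin{assumption}\label{a2}
The conforming simplicial meshes $\mathcal T_h$ of $\Omega$ are uniformly shape
regular, and $h=\max_Th_T\le1$. The polynomial degrees $m\ge k\ge1$ are fixed.
\end{assumption}

The next assumption is needed only for Theorems~\ref{thm2} and~\ref{thm3}.

\begin{assumption}\label{a3}
We are in the periodic case, and $\beta$ and $f$ are of class $C^\infty$.
\end{assumption}

We write $Bv=\beta\cdot\nabla v$. By Assumption~\ref{a1},
\begin{equation}\label{skew}
\langle Br,v\rangle=-(r,Bv)\qquad\forall v\in V
\end{equation}
for $r\in H^1(\Omega)$. We use \eqref{skew} to define $Br\in V'$ for all
$r\in L^2(\Omega)$, so that $\|Br\|_{-1}\le\|\beta\|_{L^\infty}\|r\|$. The two
equations are treated together by setting
\begin{equation}\label{cases}
\begin{aligned}
Q&=V,& c_\eps(q,r)&=\eps^2(\nabla q,\nabla r)&&\text{for \eqref{CD}},\\
Q&=L^2(\Omega),& c_\eps(q,r)&=\eps\,(q,r)&&\text{for \eqref{AD}},
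\end{aligned}
\end{equation}
and $|r|_\eps^2=c_\eps(r,r)$. Let $q\in Q$ be the minimizer in \eqref{dual}, and
let $z=(-\Delta)^{-1}(f+Bq)\in V$. Lemma~\ref{lem:dual} shows that
\begin{equation}\label{recover}
u=z-\eps q\quad\text{for \eqref{CD}},\qquad u=z\quad\text{for \eqref{AD}}.
\end{equation}
The space of first integrals is $G=\{v\in V:Bv=0\}$, and $u_0\in G$ is defined by
\begin{equation}\label{u0}
(\nabla u_0,\nabla v)=(f,v)\qquad\forall v\in G.
\end{equation}
We measure the distance to this limit by
\begin{equation}\label{theta}
\theta(\eps)=\big(\|\nabla(z-u_0)\|^2+|q|_\eps^2\big)^{1/2}.
\end{equation}

Let $S_h^j$ be the space of continuous piecewise polynomials of degree at most
$j$, and put $V_h=S_h^k\cap V$ and $Q_h=S_h^m\cap Q$. With $F$ running over the
interior facets and $\Pi_T$ denoting the $L^2(T)$ projection onto polynomials of
degree at most $k$, define
\begin{equation}\label{jump}
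j_h(v,y)=\sum_Fh_F\int_F[\partial_nv][\partial_ny],\qquad
\osc_h(g)^2=\sum_Th_T^2\|g-\Pi_Tg\|_{L^2(T)}^2 .
\end{equation}
In sums over elements $\Delta$ acts elementwise; elsewhere it maps $V$ to $V'$.
All integrals are evaluated exactly. The positive constants $c$ and $C$ never
depend on $\eps$ or $h$. Under Assumption~\ref{a3} they may depend on $\beta$
and $f$.

\subsection{Numerical Scheme and Main Results}

\subsubsection{The Scheme}

For $r_h\in Q_h$, let $Z_hr_h\in V_h$ solve
\begin{equation}\label{Zh}
(\nabla Z_hr_h,\nabla v_h)=(f+Br_h,v_h)\qquad\forall v_h\in V_h .
\end{equation}
The map $Z_h$ is affine. With $J_h$ from \eqref{Jh}, we define
\begin{equation}\label{scheme}
q_h=\arg\min_{r_h\in Q_h}J_h(r_h),\qquad z_h=Z_hq_h,\qquad
u_h=\begin{cases}z_h-\eps q_h&\text{for \eqref{CD}},\\
z_h&\text{for \eqref{AD}}.\end{cases}
\end{equation}
Imposing \eqref{Zh} with a multiplier $w_h$ turns \eqref{scheme} into a sparse
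symmetric system for $(z_h,q_h,w_h)\in V_h\times Q_h\times V_h$:
\begin{align*}
&(\nabla z_h,\nabla v_h)-(Bq_h,v_h)=(f,v_h),\\
&(\nabla(z_h+w_h),\nabla y_h)-(w_h,Br_h)+c_\eps(q_h,r_h)+j_h(z_h,y_h)\\
&\hspace{35mm}+\sum_Th_T^2(f+\Delta z_h+Bq_h,\Delta y_h+Br_h)_{L^2(T)}=0,
\end{align*}
for all $(y_h,r_h,v_h)\in V_h\times Q_h\times V_h$. No information about the
streamlines enters.

\subsubsection{Arbitrary Fields}

The error is governed by the best-approximation quantity
\begin{equation}\label{best}
\cE_h(\eps)=\inf_{v_h\in V_h,\ r_h\in Q_h}
\Big(\|\nabla(z-v_h)\|+\|B(q-r_h)\|_{-1}+|q-r_h|_\eps+\osc_h(f+Br_h)\Big).
\end{equation}

\begin{theorem}\label{thm1}
Let Assumptions~\ref{a1} and~\ref{a2} hold, and consider \eqref{CD} or
\eqref{AD}. For every $\eps\in(0,1]$ the scheme \eqref{scheme} has a unique
solution, and
\begin{equation}\label{cea}
\|\nabla(u-u_h)\|\le C_*\,\cE_h(\eps),\qquad
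|(f,u)-J_h(q_h)|\le C_*\,\cE_h(\eps)^2 ,
\end{equation}
where $C_*$ depends only on $\Omega$, $k$ and the shape regularity. Moreover,
\begin{equation}\label{uniform}
\lim_{h\to0}\ \sup_{0<\eps\le1}\ \sup_{\|f\|\le1}\cE_h(\eps)=0 .
\end{equation}
If $z\in H^{k+1}(\Omega)$ and $q\in H^{m+1}(\Omega)$, then
\begin{equation}\label{smooth}
\cE_h(\eps)\le C\big(h^k\|z\|_{H^{k+1}}+(h+\eps)h^m\|q\|_{H^{m+1}}\big),
\end{equation}
where $C$ depends on the data only through $\|\beta\|_{L^\infty}$.
\end{theorem}

\begin{remark}
Testing \eqref{CD} or \eqref{AD} with first integrals shows that $u_0$ is the
orthogonal projection of $u$ onto $G$ in $V$. Thus
$\|\nabla u\|\ge\|\nabla u_0\|$, and for $u_0\ne0$ our estimates bound the
\emph{relative} error uniformly in $\eps$. They therefore apply equally to the
usual scaling $-\eps\Delta u+\beta\cdot\nabla u=f$. For $u_0=0$ they bound only
the absolute error in the scaling of \eqref{CD} and \eqref{AD}.
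\end{remark}

\subsubsection{Uniform Convergence Rates}

The next two theorems give rates under hypotheses on the data alone. By
\eqref{cea}, the dissipation $(f,u)$ is approximated at twice these rates.

\begin{theorem}\label{thm2}
Let Assumptions~\ref{a1}--\ref{a3} hold. Suppose that $\beta$ has no zeros and
that a smooth diffeomorphism of $\T^d$ maps its streamlines onto the circles
$\T\times\{y'\}$, $y'\in\T^{d-1}$. Then, for both \eqref{CD} and \eqref{AD},
\[
\|\nabla(u-u_h)\|\le C_*\,\cE_h(\eps)\le Ch^k\qquad\text{for all }\eps\in(0,1].
\]
\end{theorem}

\begin{theorem}\label{thm3}
Let Assumptions~\ref{a1}--\ref{a3} hold. If
\begin{equation}\label{source}
\theta(\eps)\le C\eps^{\alpha/2}\quad\text{for all }\eps\in(0,1]
\end{equation}
with some $0<\alpha<k$, then
\begin{equation}\label{rate}
\|\nabla(u-u_h)\|\le C_*\,\cE_h(\eps)\le Ch^{\alpha\frac{m+1}{m+2}}
\qquad\text{for all }\eps\in(0,1].
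\end{equation}
Condition \eqref{source} holds in the following cases.
\begin{enumerate}
\item[\rm(i)] $d=2$ and
$\beta=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$, where all critical
points of $\psi\in C^\infty(\T^2)$ are nondegenerate. Every $\alpha<1/2$ is
admissible for both equations.
\item[\rm(ii)] $d=3$ and a smooth volume-preserving diffeomorphism of $\T^3$
transforms $\beta$ into $(b(y_3),0)$, where $b:\T\to\R^2$ satisfies
$\det(b,b')\neq0$ everywhere. Every $\alpha<1$ is admissible for \eqref{CD}, and
$\alpha=3/4$ is admissible for \eqref{AD}.
\end{enumerate}
\end{theorem}

\begin{remark}
Case (i) covers cellular flows and chains of magnetic islands. Every order below
$1/2$ is obtained by choosing $m$ large, even for $k=1$. By
Proposition~\ref{prop:lower}, no method that uses piecewise polynomials of fixed
degree on general meshes has a uniform order above $1/2$ in this case. A
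threshold $\delta$ appears in the proof of \eqref{rate}, but the scheme does not
depend on it. The same scheme attains the order $k$ in Theorem~\ref{thm2}.
\end{remark}

\section{Proof of Theorems~\ref{thm1}--\ref{thm3}}\label{sec:proof}

We start with three lemmas. The first states the reliability and efficiency of
the residual estimator for the Poisson equation, and we quote it without proof.
Its standard proof is local and also covers the periodic case, where the
residual annihilates constants.

\begin{lemma}[{\cite[Chapter 1]{Ver}}]\label{lem:res}
Let $g\in L^2(\Omega)$, with zero mean in the periodic case. Let $y_h\in V_h$
satisfy $(\nabla y_h,\nabla v_h)=(g,v_h)$ for all $v_h\in V_h$, and put
\[
\eta_h(g)^2=\sum_Th_T^2\|g+\Delta y_h\|_{L^2(T)}^2+j_h(y_h,y_h).
\]
Then, with $C$ depending only on $\Omega$, $k$ and the shape regularity,
\begin{equation}\label{releff}
\|g+\Delta y_h\|_{-1}\le C\eta_h(g),\qquad
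\eta_h(g)\le C\big(\|g+\Delta y_h\|_{-1}+\osc_h(g)\big).
\end{equation}
\end{lemma}

Since $y_h$ depends linearly on $g$, the quantity $\eta_h(g)^2$ is a nonnegative
quadratic form in $g$. We denote its symmetric bilinear form by
$s_h(\cdot,\cdot)$. In this notation,
\begin{equation}\label{Jh2}
J_h(r_h)=\|\nabla Z_hr_h\|^2+|r_h|_\eps^2+\eta_h(f+Br_h)^2 .
\end{equation}
The next two lemmas concern the continuous problems and hold for all $f\in V'$.

\begin{lemma}\label{lem:dual}
The pair $(z,q)$ is the unique solution in $V\times Q$ of
\begin{equation}\label{system}
-\Delta z-Bq=f,\qquad c_\eps(q,r)=(Bz,r)\quad\forall r\in Q .
\end{equation}
It depends continuously on $(\eps,f)\in(0,1]\times V'$. Formula \eqref{recover}
gives the weak solution $u$, and $J(q)=\langle f,u\rangle$.
\end{lemma}

\begin{proof}
The quadratic part of $J$ is bounded and coercive on $Q$, and continuous in
$\eps$. The Lax--Milgram lemma gives existence, uniqueness and continuous
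dependence of the minimizer. Its Euler--Lagrange equation is
$\langle Br,z\rangle+c_\eps(q,r)=0$, which is \eqref{system} by \eqref{skew}.
Testing \eqref{system} with $z$ and $q$ gives
$J(q)=\|\nabla z\|^2+(Bz,q)=\langle f,z\rangle$.

For \eqref{AD} we have $q=\eps^{-1}Bz$, and hence $u=z$. For \eqref{CD} we have
$-\eps^2\Delta q=Bz$, so that
\[
(-\Delta+\eps^{-1}B)(z-\eps q)=(-\Delta z-Bq)+\eps^{-1}(\eps^2\Delta q+Bz)=f .
\]
In this case $\langle f,q\rangle=(\nabla z,\nabla q)=\eps^{-2}(Bz,z)=0$, and
therefore $\langle f,u\rangle=\langle f,z\rangle$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $g_0=f+\Delta u_0\in V'$. Then
\begin{equation}\label{Kfun}
\theta(\eps)^2=\min_{r\in Q}\big(\|g_0+Br\|_{-1}^2+|r|_\eps^2\big).
\end{equation}
The function $\theta$ is nondecreasing, is bounded by $\|f\|_{-1}$, and tends to
zero as $\eps\to0$. In particular, $u\to u_0$ in $V$.
\end{lemma}

\begin{proof}
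By \eqref{u0} and \eqref{skew}, $g_0+Br$ annihilates $G$. Hence
$\|f+Br\|_{-1}^2=\|\nabla u_0\|^2+\|g_0+Br\|_{-1}^2$, and $q$ minimizes the
right-hand side of \eqref{Kfun}. Since $g_0+Bq=-\Delta(z-u_0)$, we obtain
\eqref{Kfun}. Monotonicity follows, and $r=0$ gives the bound.

A function $v\in V$ is annihilated by all $Br$, $r\in Q$, if and only if $Bv=0$.
(In the periodic case, note that $Bv$ has zero mean.) Thus $BQ$ is dense in the
annihilator of $G$, which contains $g_0$. Choosing first $r$ and then $\eps$ in
\eqref{Kfun} shows that $\theta(\eps)\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

\subsubsection{Stability}

For $t_h\in Q_h$, let $Y_ht_h\in V_h$ be given by \eqref{Zh} with $f=0$. The
quadratic part of $J_h$ is
\[
\tn{t_h}^2=\|\nabla Y_ht_h\|^2+|t_h|_\eps^2+\eta_h(Bt_h)^2 .
\]
It is positive definite, so \eqref{scheme} has a unique solution. This solution
satisfies
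\begin{equation}\label{EL}
(\nabla z_h,\nabla Y_ht_h)+c_\eps(q_h,t_h)+s_h(f+Bq_h,Bt_h)=0
\qquad\forall t_h\in Q_h .
\end{equation}
The functional $Bt_h+\Delta Y_ht_h$ annihilates $V_h$. Lemma~\ref{lem:res} with
$g=Bt_h$ gives
\begin{equation}\label{stab}
\|Bt_h+\Delta Y_ht_h\|_{-1}\le C\tn{t_h}.
\end{equation}
The field $\beta$ enters Lemma~\ref{lem:res} only through the right-hand side
$g$. Therefore this constant, and those of the next subsection, have only the
dependence stated for $C_*$.

\subsubsection{Consistency and Error Estimate}

Fix $v_h\in V_h$ and $r_h\in Q_h$, and let $E$ be the sum of the four terms in
\eqref{best}. The function $Z_hr_h$ is the Ritz projection of
$\tilde z=(-\Delta)^{-1}(f+Br_h)$, and
$\|\nabla(z-\tilde z)\|=\|B(q-r_h)\|_{-1}$. Hence
\[
\|f+Br_h+\Delta Z_hr_h\|_{-1}=\|\nabla(\tilde z-Z_hr_h)\|
\le\|\nabla(\tilde z-v_h)\|\le E .
\]
The triangle inequality and the second estimate in \eqref{releff} yield
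\begin{equation}\label{approx}
\|\nabla(z-Z_hr_h)\|+\eta_h(f+Br_h)\le CE .
\end{equation}

Let $t_h=q_h-r_h$ and $y_h=Y_ht_h=z_h-Z_hr_h$. By \eqref{system} and
\eqref{skew}, the exact solution satisfies
\begin{equation}\label{cons}
(\nabla z,\nabla y_h)+c_\eps(q,t_h)
=-\langle Bt_h+\Delta y_h,z\rangle
=-\langle Bt_h+\Delta y_h,z-v_h\rangle .
\end{equation}
Using first \eqref{EL} and then \eqref{cons}, we find
\begin{align*}
\tn{t_h}^2
&=-(\nabla Z_hr_h,\nabla y_h)-c_\eps(r_h,t_h)-s_h(f+Br_h,Bt_h)\\
&=(\nabla(z-Z_hr_h),\nabla y_h)+c_\eps(q-r_h,t_h)-s_h(f+Br_h,Bt_h)
+\langle Bt_h+\Delta y_h,z-v_h\rangle .
\end{align*}
By \eqref{approx} and \eqref{stab}, each term is at most $CE\tn{t_h}$. Thus
$\tn{t_h}\le CE$, and
\begin{equation}\label{err}
\|\nabla(z-z_h)\|+|q-q_h|_\eps+\eta_h(f+Bq_h)\le CE .
\end{equation}
For both equations, the first two terms bound $\|\nabla(u-u_h)\|$.

Next put $R=f+Bq_h+\Delta z_h=B(q_h-q)+\Delta(z_h-z)$. From \eqref{releff} and
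\eqref{err} we get $\|R\|_{-1}\le CE$, and hence $\|B(q-q_h)\|_{-1}\le CE$.
Galerkin orthogonality gives $\|f+Bq_h\|_{-1}^2=\|\nabla z_h\|^2+\|R\|_{-1}^2$.
Together with \eqref{Jh2} and the minimality of $q$, this shows that
\[
J_h(q_h)-J(q_h)=\eta_h(f+Bq_h)^2-\|R\|_{-1}^2,\qquad
J(q_h)-J(q)=\|B(q-q_h)\|_{-1}^2+|q-q_h|_\eps^2 .
\]
Both differences are bounded in modulus by $CE^2$, and $J(q)=(f,u)$. Taking the
infimum over $v_h$ and $r_h$ proves \eqref{cea}.

For \eqref{smooth}, take the Lagrange interpolants of $z$ and $q$. In the
periodic case we subtract their means where the spaces require it, which does
not affect the order of approximation. Since $f+Br_h=-\Delta z-B(q-r_h)$,
\[
\|B(q-r_h)\|_{-1}+\osc_h(f+Br_h)
\le\osc_h(\Delta z)+\|\beta\|_{L^\infty}\big(\|q-r_h\|+h\|\nabla(q-r_h)\|\big).
\]
Also $|q-r_h|_\eps\le\|q-r_h\|+\eps\|\nabla(q-r_h)\|$ in both cases of
\eqref{cases}. Standard interpolation estimates now give \eqref{smooth}.

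\subsubsection{Uniform Convergence}

We display the dependence on $\eps$ by a subscript. Let
$0<\eps\le\delta\le1$. By \eqref{system}, \eqref{theta} and the monotonicity of
$\theta$,
\[
\|B(q_\eps-q_\delta)\|_{-1}=\|\nabla(z_\eps-z_\delta)\|\le2\theta(\delta),
\qquad |q_\eps-q_\delta|_\eps\le2\theta(\delta).
\]
The last term in \eqref{best} does not depend on $\eps$, and
$|\cdot|_\eps\le|\cdot|_\delta$. Consequently,
\begin{equation}\label{compare}
\cE_h(\eps)\le\cE_h(\delta)+6\,\theta(\delta)\qquad(0<\eps\le\delta\le1).
\end{equation}

Let $\gamma>0$. As a function of $f\in V'$, $\theta(\delta)$ is a seminorm
bounded by $\|f\|_{-1}$, and it tends to zero pointwise as $\delta\to0$. The
admissible sources with $\|f\|\le1$ form a compact subset of $V'$. Hence there is
$\delta>0$ with $\theta(\delta)\le\gamma$ for all of them.

By Lemma~\ref{lem:dual}, the pairs $(z,q)$ with $\eps\in[\delta,1]$ and
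$\|f\|\le1$ form a compact subset of $V\times Q$. Cover it by finitely many balls
of radius $\gamma$ with smooth centers, compactly supported in the Dirichlet
case. In \eqref{best} choose the interpolants of the appropriate center. Since
$\osc_h(f+Br_h)\le h\|f+Br_h\|$, we obtain
$\cE_h(\eps)\le C\gamma+C_\gamma h$ for $\eps\in[\delta,1]$ and $\|f\|\le1$, with
$C$ independent of $\gamma$. By \eqref{compare}, a bound of the same form holds
for all $\eps\in(0,1]$. Letting $h\to0$ and then $\gamma\to0$ proves
\eqref{uniform}. \qed

\subsection{Proof of Theorem~\ref{thm2}}

Assumption~\ref{a3} is in force for the rest of this section. For fixed $\eps$,
the functions $z$ and $q$ are smooth by elliptic regularity. Set
\[
(\tau,L,U)=(\eps^2,-\Delta,(z,\eps q))\quad\text{for \eqref{CD}},\qquad
(\tau,L,U)=(\eps,I,z)\quad\text{for \eqref{AD}}.
\]
Then \eqref{system} reads
\begin{equation}\label{strong}
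-\Delta z-Bq=f,\qquad Bz=\tau Lq .
\end{equation}
The following lemma says that each derivative costs at most a factor
$\eps^{-1/2}$. It holds for every smooth divergence-free field.

\begin{lemma}\label{lem:reg}
We have $\|U\|_{H^1}\le C\|f\|$ and, for every integer $s\ge1$,
\begin{equation}\label{reg}
\|U\|_{H^{s+1}}\le C_s\big(\eps^{-1/2}\|U\|_{H^s}+\|f\|_{H^{s-1}}\big),\qquad
\eps\|q\|_{H^s}\le C_s\big(\|U\|_{H^s}+\|f\|_{H^{s-1}}\big).
\end{equation}
The constants do not depend on $f$.
\end{lemma}

\begin{proof}
The first bound follows from $J(q)\le J(0)$. For a multi-index $\nu$ with
$|\nu|\le s$, the commutator $K=\partial^\nu B-B\partial^\nu$ has order at most
$s$. Apply $\partial^\nu$ to \eqref{strong} and test the two equations with
$\partial^\nu z$ and $\partial^\nu q$. The terms containing $B$ cancel by
\eqref{skew}, and we get
\[
\|\nabla\partial^\nu z\|^2+|\partial^\nu q|_\eps^2
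=(\partial^\nu f,\partial^\nu z)+(Kq,\partial^\nu z)+(Kz,\partial^\nu q).
\]
Sum over $\nu$, moving one derivative from $f$ to $z$ when $|\nu|=s$. The
inequalities of Poincar\'e and Young give
\[
\|z\|_{H^{s+1}}^2+\sum_{|\nu|\le s}|\partial^\nu q|_\eps^2
\le C\big(\|f\|_{H^{s-1}}^2+\|q\|_{H^s}\|z\|_{H^s}\big).
\]
For \eqref{CD}, the left-hand side is equivalent to $\|U\|_{H^{s+1}}^2$, and the
product is at most $\eps^{-1}\|U\|_{H^s}^2$. The second bound in \eqref{reg} is
trivial in this case. For \eqref{AD}, Young's inequality gives
$\|z\|_{H^{s+1}}^2+\eps\|q\|_{H^s}^2
\le C(\|f\|_{H^{s-1}}^2+\eps^{-1}\|z\|_{H^s}^2)$, which contains both bounds.
\end{proof}

Now let $\beta$ be as in Theorem~\ref{thm2}. In the straightened coordinates
$y=(y_1,y')$ we have $B=a(y)\partial_{y_1}$ with $a\ne0$, and the volume element
is $\mu(y)\,dy$ with $\partial_{y_1}(\mu a)=0$. Let $\cG$ be the space of smooth
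functions of $y'$, including the constants. Orthogonality refers to
$L^2(\Omega)$. For smooth $g$ we have two facts.
\begin{enumerate}
\item[(a)] If $g\perp\cG$, then $Br=g$ has a smooth solution. Indeed,
$\int_\T g\mu\,dy_1=0$ implies $\int_\T(g/a)\,dy_1=0$, so we may integrate $g/a$
in $y_1$.
\item[(b)] Let $M\in\{-\Delta,I\}$, and let $g$ have zero mean if $M=-\Delta$.
Then $g-MW\perp\cG$ for some $W\in\cG$. For $M=I$, take a weighted average of $g$
in $y_1$. For $M=-\Delta$, the condition is a uniformly elliptic equation in
divergence form on $\T^{d-1}$, with smooth coefficients and smooth compatible
data.
\end{enumerate}
Starting from $q^{(-1)}=0$, we construct smooth functions with
\[
Bz^{(j)}=Lq^{(j-1)},\qquad -\Delta z^{(j)}-Bq^{(j)}=\delta_{j0}f,\qquad
Lq^{(j)}\perp\cG\qquad(j\ge0).
\]
Fact (a) solves the first equation. By (b), we add an element of $\cG$ to
$z^{(j)}$ so that $\delta_{j0}f+\Delta z^{(j)}\perp\cG$. Then (a) solves the
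second equation, and (b) adjusts $q^{(j)}$ to meet the third condition. We
normalize $z^{(j)}$, and for \eqref{CD} also $q^{(j)}$, to have zero mean.

Let $n=m+1$. The sums $\hat z=\sum_{j=0}^n\tau^jz^{(j)}$ and
$\hat q=\sum_{j=0}^{n-1}\tau^jq^{(j)}$ solve \eqref{strong} with the source
$f-\tau^n\Delta z^{(n)}$. Thus $(z-\hat z,q-\hat q)$ solves it with the source
$\tau^n\Delta z^{(n)}$. Repeated use of Lemma~\ref{lem:reg} and $\tau\le\eps$
give
\[
\|z-\hat z\|_{H^{m+1}}+\|q-\hat q\|_{H^{m+1}}\le C\eps^{-1-m/2}\tau^n\le C .
\]
Hence $z$ and $q$ are bounded in $H^{m+1}$ uniformly in $\eps$. The theorem
follows from \eqref{smooth} and \eqref{cea}. \qed

\subsection{Proof of Theorem~\ref{thm3}}

\subsubsection{Regularity and Error Estimate}

Assume \eqref{source}. We first show that
\begin{equation}\label{sharpreg}
\|U_\eps\|_{H^{j+1}}+\eps\|q_\eps\|_{H^{j+1}}\le C\eps^{(\alpha-j)/2},
\qquad j\in\{k,m\}.
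\end{equation}
Define the Sobolev norms by the Fourier weights $(1+|\xi|^2)^{s/2}$. Let
$P_\lambda$ retain the modes with $1+|\xi|^2\le\lambda^2$, and take
$\lambda=2C_{j+1}\eps^{-1/2}$. By \eqref{reg},
\[
\|(I-P_\lambda)U_\eps\|_{H^{j+1}}\le\lambda^{-1}\|U_\eps\|_{H^{j+2}}
\le\tfrac12\|U_\eps\|_{H^{j+1}}+C ,
\]
so that $\|U_\eps\|_{H^{j+1}}\le2\|P_\lambda U_\eps\|_{H^{j+1}}+C$. Define $A>1$
by $A^{(j-\alpha)/2}=4$. If $A\eps\le1$, then \eqref{theta} implies
$\|U_\eps-U_{A\eps}\|_{H^1}\le C\theta(A\eps)$. Therefore
\[
\|U_\eps\|_{H^{j+1}}\le2\|U_{A\eps}\|_{H^{j+1}}+C\lambda^j\theta(A\eps)+C
\le2\|U_{A\eps}\|_{H^{j+1}}+C\eps^{(\alpha-j)/2}.
\]
Thus $X(\eps)=\eps^{(j-\alpha)/2}\|U_\eps\|_{H^{j+1}}$ satisfies
$X(\eps)\le\frac12X(A\eps)+C$. By Lemma~\ref{lem:reg}, $X$ is bounded on
$[A^{-1},1]$, and iteration shows that it is bounded on $(0,1]$. The second
estimate in \eqref{reg} completes the proof of \eqref{sharpreg}.

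Let $w=h^{(m+1)/(m+2)}\ge h$ and $\delta=w^2$. For $\eps\ge\delta$, estimates
\eqref{smooth} and \eqref{sharpreg} give
\[
\cE_h(\eps)\le C\big((h/w)^k+(h/w)^m+h^{m+1}w^{-m-2}\big)w^\alpha\le Cw^\alpha .
\]
For $\eps\le\delta$, the same bound follows from \eqref{compare} and
\eqref{source}. This proves \eqref{rate}.

It remains to verify \eqref{source} in cases (i) and (ii), which we do by
constructing test functions $r$ for \eqref{Kfun}. For \eqref{CD} we may ignore
the mean of $r$, since it affects neither $Br$ nor $|r|_\eps$.

\subsubsection{Planar Fields with Separatrices}

Layers of width $\eps^{1/2}$ along separatrices are familiar from the theory of
cellular flows \cite{FP,NPR}, and formula \eqref{Uprime} below is the integrated
form of the averaged equation of Freidlin and Wentzell \cite{FW}. We need the
following quantitative statement.

\begin{lemma}\label{lem:planar}
In case {\rm(i)} of Theorem~\ref{thm3},
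$\theta(\eps)\le C\eps^{1/4}(1+|\log\eps|)^C$.
\end{lemma}

\begin{proof}
\emph{Step 1: calculus along streamlines.}
Let $\rho(x)$ be the distance from $\psi(x)$ to the finite set of critical
values. The set $\{\rho>0\}$ has full measure. It is a finite union of annuli,
each fibered by closed streamlines over an interval between consecutive critical
values. Along a streamline put
\[
dt=\frac{ds}{|\nabla\psi|},\qquad \varpi=\oint dt,\qquad
\overline g=\frac1\varpi\oint g\,dt .
\]
The coarea formula reads $dx=dt\,d\psi$. We have
\begin{equation}\label{morse}
|\nabla\psi|^2\ge c\rho,\qquad \varpi\le C(1+|\log\rho|).
\end{equation}
Indeed, $\rho\le C|x-x_0|^2\le C|\nabla\psi|^2$ near a critical point $x_0$. In
Morse coordinates, the time spent near $x_0$ is $O(1)$ for an extremum and
$O(1+|\log|\psi-\psi(x_0)||)$ for a saddle. Away from the critical points, the
speed is bounded below and the level sets have bounded length.

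Let $N=\nabla\psi/|\nabla\psi|^2$ and $\kappa=\dv N$, and write
$Ng=N\cdot\nabla g$. On functions of $\psi$, $N$ acts as $d/d\psi$. In local
coordinates $(\psi,t)$ we have $B=\partial_t$ and
$N=\partial_\psi+a\partial_t$ for some function $a$, so that
$\kappa=\partial_ta$ and $BN-NB=\kappa B$. Since $\oint g\,dt$ is the flux of the
vector field $gN$, the divergence theorem gives
$N\oint g\,dt=\oint(Ng+\kappa g)\,dt$. For $\overline g=0$, let $B^{-1}g$ be the
smooth solution of $B\varphi=g$ with $\overline\varphi=0$. These identities imply
\begin{equation}\label{ident}
N\varpi=\varpi\,\overline\kappa,\qquad
N\overline g=\overline{Ng+\kappa g}-\overline\kappa\,\overline g,\qquad
NB^{-1}g=B^{-1}(Ng+\kappa g)-\overline{\kappa B^{-1}g}.
\end{equation}

Let $\cS^\ell$ be the class of smooth functions on $\{\rho>0\}$ with
\[
|N^jg|\le C_j(1+|\log\rho|)^{C_j}\rho^{\ell-j}\qquad\text{for all }j\ge0 .
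\]
Then $\cS^\ell\cS^{\ell'}\subset\cS^{\ell+\ell'}$ and
$N\cS^\ell\subset\cS^{\ell-1}$. By \eqref{morse},
$|\nabla^jN|\le C_j\rho^{-(1+j)/2}$. It follows that
$C^\infty(\T^2)\subset\cS^0$, that the components of $N$ lie in $\cS^{-1/2}$, and
that $\kappa\in\cS^{-1}$. On each streamline $\rho$ is constant,
$|\overline g|\le\max|g|$ and $|B^{-1}g|\le\varpi\max|g|$. We now apply
\eqref{ident} and use induction on $j$, for all $\ell$ simultaneously. This shows
that $\varpi\in\cS^0$, and that averaging and $B^{-1}$ preserve each class
$\cS^\ell$.

\emph{Step 2: the limit flux.}
Let $\zeta=(-\Delta)^{-1}f$, which is smooth. Let $\mathcal W$ be the span of the
vector fields that equal $\chi(\psi)\nabla\psi$ on one annulus and vanish
elsewhere, where $\chi$ is smooth with compact support in the corresponding open
interval. Every $\omega\in\mathcal W$ is smooth and curl free, and
$\beta\cdot\omega=0$. If $\int\omega=0$, then $\omega=\nabla v$ with $v\in G$,
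and \eqref{u0} gives $(\nabla(u_0-\zeta),\omega)=0$. This linear functional of
$\omega$ thus depends only on $\int\omega\in\R^2$. Hence there is a constant
vector $e$ such that
\[
\sigma=\nabla(u_0-\zeta)+e
\]
is orthogonal to $\mathcal W$. We have $g_0=\dv\sigma$, and the coarea formula
shows that $\oint\sigma\cdot\nabla\psi\,dt=0$ on almost every streamline. On each
annulus $u_0=H(\psi)$ with $H\in H^1_{\rm loc}$, because $Bu_0=0$. Therefore
\begin{equation}\label{Uprime}
H'=\frac{\Phi}{p},\qquad
p=\oint|\nabla\psi|^2\,dt,\qquad
\Phi=\oint(\nabla\zeta-e)\cdot\nabla\psi\,dt .
\end{equation}
In particular, $H$ is smooth on the open interval.

We claim that $H'(\psi)\in\cS^0$. Fix a small invariant disc around each extremum
of $\psi$. A closed streamline of small diameter encloses an extremum, so the
streamlines outside these discs have diameter at least $c$. Each of them thus
contains an arc of fixed length at a fixed distance from all critical points, and
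so $p\ge c$. Since $p,\Phi\in\cS^0$ by Step~1, the claim holds outside the discs.
Inside a disc, Morse coordinates give $c\rho\le p\le C\rho$, and the divergence
theorem gives
\[
|\Phi|\le C\rho,\qquad Np=\oint\Delta\psi\,dt,\qquad N\Phi=-\oint f\,dt .
\]
There $p$ and $\Phi$ satisfy the bounds of $\cS^1$, and $1/p$ satisfies those of
$\cS^{-1}$. This proves the claim. Consequently, the components of $\sigma$ and
the function $\varphi=B^{-1}(\sigma\cdot\nabla\psi)$ belong to $\cS^0$.

\emph{Step 3: the test function.}
For $0<w\le1$, choose a smooth function $\chi=\chi(\psi)$ with $\chi=0$ where
$\rho\le w/2$, $\chi=1$ where $\rho\ge w$, and $|\chi^{(j)}|\le C_jw^{-j}$. Then
$\chi\in\cS^0$ uniformly in $w$. Since
\[
\big(\chi\sigma+\nabla^\perp(\chi\varphi)\big)\cdot\nabla\psi
=\chi\,(\sigma\cdot\nabla\psi-B\varphi)=0,
\]
the field in parentheses on the left is parallel to $\beta$. Explicitly, with
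$N^\perp=\beta/|\beta|^2$,
\[
\chi\sigma+\nabla^\perp(\chi\varphi)=-r\beta,\qquad
r=-\chi\,\sigma\cdot N^\perp-N(\chi\varphi).
\]
The function $r$ is smooth on $\T^2$, vanishes where $\rho<w/2$, and lies in
$\cS^{-1}$ uniformly in $w$. Taking the divergence gives
\[
Br=-\dv(\chi\sigma)
=-\chi'\sigma\cdot\nabla\psi-\chi\big(H''|\nabla\psi|^2+H'\Delta\psi+f\big)
\in\cS^{-1}.
\]
Hence the components of $\nabla r=(Nr)\nabla\psi+(Br)N^\perp$ lie in $\cS^{-2}$.
Moreover, $g_0+Br=\dv((1-\chi)\sigma)$, so that
$\|g_0+Br\|_{-1}\le\|(1-\chi)\sigma\|$. We integrate these pointwise bounds by
the coarea formula and \eqref{morse}. With $\Lambda=C(1+|\log w|)^C$, we obtain
\[
\|g_0+Br\|_{-1}^2\le\Lambda w,\qquad \|r\|^2\le\Lambda w^{-1},\qquad
\|\nabla r\|^2\le\Lambda w^{-3}.
\]
For $w=\eps^{1/2}$, both cases of \eqref{cases} give $|r|_\eps^2\le\Lambda w$.
The lemma follows from \eqref{Kfun}.
\end{proof}

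\subsubsection{Sheared Invariant Tori}

In case (ii) we work in the straightened coordinates $y=(y',y_3)$. The change of
variables preserves the $L^2$ pairing and gives equivalent $H^{\pm1}$ norms. For
$n\in\Z^2\setminus\{0\}$ put $\omega_n=n\cdot b/|n|$. Then $B$ multiplies the mode
$e^{2\pi in\cdot y'}$ by $2\pi i|n|\omega_n(y_3)$. Since $\det(b,b')\neq0$, we
have $|\omega_n|+|\omega_n'|\ge c_0$ and $\|\omega_n\|_{C^2}\le C$ uniformly in
$n$. Thus, for $w\le c_0/2$, the set $\{|\omega_n|<w\}$ consists of a bounded
number of intervals. Each is mapped onto $(-w,w)$ by $\omega_n$, with
$|\omega_n'|\ge c_0/2$.

In particular, first integrals depend on $y_3$ only. Equation \eqref{u0} is then
a uniformly elliptic ordinary differential equation, so $u_0$ and $g_0$ are
smooth. Since $g_0$ annihilates $G$ and the constants,
\[
g_0=\sum_{n\ne0}\hat g_n(y_3)\,e^{2\pi in\cdot y'},\qquad
\sum_{n\neq 0}\|\hat g_n\|_{C^1}<\infty .
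\]
Choose an even function $\Theta\in C_c^\infty(-1,1)$ with $\Theta=1$ near $0$ and
$\int\Theta=0$. Define the real function
\[
r=-\sum_{n\ne0}\frac{1-\Theta(\omega_n/w)}{2\pi i|n|\omega_n}\,
\hat g_n\,e^{2\pi in\cdot y'} .
\]
The quotient $(1-\Theta(\omega_n/w))/\omega_n$ is bounded by
$C(|\omega_n|+w)^{-1}$, and its derivative by $C(|\omega_n|+w)^{-2}$. Hence
$\|r\|^2\le Cw^{-1}$ and $\|\nabla r\|^2\le Cw^{-3}$.

The coefficients of $g_0+Br$ are $\hat g_n\Theta(\omega_n/w)$. Let $I$ be one of
the intervals above, and let $v\in H^1(\T)$. The substitution $\omega_n=ws$ gives
\[
\int_I\hat g_n\Theta(\omega_n/w)\,v\,dy_3
=w\int_{-1}^1\Theta(s)\,
\frac{\hat g_nv}{|\omega_n'|}\big(\omega_n^{-1}(ws)\big)\,ds .
\]
The last factor differs from its value at $s=0$ by at most
$Cw^{1/2}\|\hat g_n\|_{C^1}\|v\|_{H^1}$. Since $\int\Theta=0$, summation over $I$
and $n$ yields $\|g_0+Br\|_{-1}\le Cw^{3/2}$.

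For \eqref{CD}, formula \eqref{Kfun} now gives
$\theta(\eps)^2\le C(w^3+\eps^2w^{-3})$, which is $O(\eps)$ for $w=c\eps^{1/3}$.
For \eqref{AD}, it gives $\theta(\eps)^2\le C(w^3+\eps w^{-1})$, which is
$O(\eps^{3/4})$ for $w=c\eps^{1/4}$. The proof of Theorem~\ref{thm3} is
complete. \qed

\section{Examples}\label{sec:ex}

Both examples are analytical; we report no computations.

\subsection{Comparison with Standard Methods}\label{sec:lock}

We take the benchmark of \cite{Sov}, with Dirichlet conditions:
\[
\Omega=(0,1)^2,\qquad \psi=\sin(\pi x_1)\sin(\pi x_2),\qquad
\beta=\nabla^\perp\psi,\qquad f=2\pi^2\psi .
\]
Both equations have the solution $u=\psi$ for every $\eps$, with $z=\psi$ and
$q=0$. Theorem~\ref{thm1} gives $\|\nabla(u-u_h)\|\le Ch^k$ uniformly in $\eps$.

On the other hand, $V_h\cap G=\{0\}$ for every mesh and degree. Indeed, if a
polynomial $P$ satisfies $\beta\cdot\nabla P=0$ on an element, then it does so on
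$\R^2$ by analyticity. Thus $\partial_2P$ vanishes on all lines $x_1\in\Z$ and
$\partial_1P$ on all lines $x_2\in\Z$, so $P$ is constant.

Now fix the mesh. The Galerkin method for \eqref{AD} has a matrix of the form
$A_0+\eps^{-1}A_1$ and an $\eps$-independent right-hand side. The same is true of
the SUPG method for \eqref{CD} with $\eps$-independent parameters $\delta_T>0$.
The quadratic form of $A_1$ is $\|Bv_h\|^2$ in the first case and
$\sum_T\delta_T\|Bv_h\|_{L^2(T)}^2$ in the second. In both cases $A_1$ is
invertible. The discrete solutions are therefore $O(\eps)$, and their relative
errors tend to one.

\subsection{A Lower Bound for a Cellular Flow}

\begin{proposition}\label{prop:lower}
On $\T^2$, let $\beta=\nabla^\perp\psi$ with
$\psi=\sin(2\pi(x_1-\frac13))\sin(2\pi x_2)$, and let $f=\sin(2\pi x_2)$. Let
$\mathcal T_h$ be obtained by bisecting the squares of the grid $2^{-n}\Z^2$
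along a diagonal. Then, for both equations, every fixed degree $j$ and all
sufficiently large $n$,
\[
\sup_{0<\eps\le1}\ \inf_{v_h\in S_h^j}\|\nabla(u-v_h)\|\ge ch^{1/2}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:limit}, it suffices to prove the bound for $u_0$. Let $D$ be
one of the four square cells of $\{\psi\ne0\}$. By \eqref{Uprime} and the
divergence theorem, $\nabla u_0$ extends continuously from $D$ to $\partial D$.
Its outward normal component there is
\[
-\frac{|\nabla\psi|}{p_0}\int_Df\,dx,\qquad
p_0=\int_{\partial D}|\nabla\psi|\,ds ,
\]
and $p_0$ is the same for all cells. The two cells adjacent to the segment
$\Sigma=\{\frac13\}\times[\frac18,\frac38]$ fill the strip $0<x_2<\frac12$, over
which $f$ has integral $1/\pi$. Hence the jump of $\partial_1u_0$ across $\Sigma$
is bounded away from zero.

The segment crosses at least $c/h$ squares, at the relative position $\frac13$ or
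$\frac23$. On each of their triangles, $\partial_1u_0$ differs by $o(1)$,
uniformly, from a step function with a jump of size at least $c$. By scaling, the
$L^2(T)$ distance of this step function from the polynomials of degree $j-1$ is
at least $ch$. Summing the squares of these distances proves the claim.
\end{proof}

\section{Conclusion}\label{sec:end}

Applying the $H^{-1}$ least-squares construction of \cite{HLY} to a dual
principle removes the locking caused by closed streamlines, for convection and
for anisotropic diffusion alike. One scheme with unit weights satisfies a
best-approximation bound and converges uniformly in $\eps$ for every bounded
divergence-free field. For smooth periodic data it has optimal order on regular
families of closed streamlines. At planar separatrices its order approaches the
best possible one as the auxiliary degree grows.

We have not determined whether the exponent in \eqref{rate} is sharp for fixed
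$m$, and we do not claim optimality in the three-dimensional case (ii). Rates
from the data alone in the presence of walls, the effect of quadrature, and
uniformly efficient solvers are also left open.

\end{document}
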